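\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\bA}{\mathbb A}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sL}{\mathscr L}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sep}{sep}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Counting Equations for the Limit Linear Series Scheme}
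\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Osserman's theorem that limit linear series on a
smoothing family with at most one node are parametrized by a projective
scheme of at least the expected dimension. The proof uses no structure
theory of linked Grassmannians. We adjoin the matrices of the linking maps
as new variables, observe that half of the linkage equations then imply the
other half, and apply Krull's height theorem. The linear algebra is carried
out in full in a brief appendix.
\end{abstract}
\maketitle

\section{Introduction}

The limit linear series of Eisenbud and Harris \cite{EH} allow one to
produce linear series on smooth curves from a dimension count on a reducible
curve. The method rests on a lower bound for the dimension of a moduli space
attached to a degenerating family. For degenerations with two components,
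Osserman \cite[Thm.~5.3]{Os} constructed a projective moduli space and proved
the bound for it, in any characteristic and with crude limit series
included. In this paper we give a simpler proof of that theorem, which is
restated in full as Theorem \ref{main}.

The difficulty can be described with little notation. A point of Osserman's
space consists of a line bundle and a chain $V_0,\dots,V_d$ of spaces of
sections of its twists, each of dimension $k=r+1$. After allowing poles along
an ample divisor, one views $V_i$ as a sub-bundle of a vector bundle $\sE_i$
of some rank $N$. Neighboring bundles are joined by maps $u,v$ with
$uv=vu=s$, where $s$ is an equation for the locus of singular fibers, and one
requires
\[
u(V_i)\subset V_{i+1},\qquad v(V_{i+1})\subset V_i .
\]
These are $2k(N-k)$ equations for each $i$, but one has to show that they
lower the dimension by at most $k(N-k)$. In \cite{Os} this comes from a study
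of the scheme of all such chains, the linked Grassmannian.

We treat one $i$ at a time, and take as additional unknowns the $k\times k$
matrices $\Phi,\Psi$ of the induced maps between $V_i$ and $V_{i+1}$. They
give a point of the scheme
\[
C=\{(\Phi,\Psi,\tau):\Phi\Psi=\Psi\Phi=\tau I\},
\]
in which $\GL_k\times\bA^1$ is dense, as one sees by diagonalizing. Passing to
the product with $C$ thus adds $k^2+1$ dimensions. On that product, linkage
is expressed by $\tau=s$ together with only $Nk$ further equations. By
Krull's theorem the net loss is at most $(Nk+1)-(k^2+1)=k(N-k)$.
Ramification conditions are handled by the same device.

Sections \ref{s-fam} and \ref{s-fun} recall the families and the functor, in
a form which treats the three cases of \cite{Os} together. The theorem is
proved in Section \ref{s-rep}, and Section \ref{s-comp} compares the proof
with earlier ones. Appendix \ref{s-app}, which can be read on its own,
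contains the two dimension estimates. Apart from Picard schemes,
Grassmannians, Riemann--Roch, and cohomology and base change, we use only
elementary dimension theory.

Much here is taken from earlier work. The construction of the scheme, the
count of conditions along the ample divisor and the treatment of separability
follow \cite{Os}, which in turn builds on \cite{EH}. Pairs of matrices with
$\Phi\Psi=\Psi\Phi=s$ were studied by Strickland \cite{St} for $s=0$, and
occur in G\"ortz's work on local models \cite{Go}. The closest precedent is
the paper of Helm and Osserman \cite{HO}, who showed that such pairs describe
linked Grassmannians of length two locally, and who reduced questions about
longer chains to that case; the same matrices appear in
\cite[Prop.~A.7]{OsNC}. Our block form for $u$ and $v$ is the length-two case
of a lemma of Osserman and Teixidor i Bigas \cite[Lem.~2.3]{OT}. Finally,
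bounding a codimension by comparison with a generic example is classical (see
\cite{EN}), and Lemma \ref{count} is a form of reduction to the diagonal. Our
contribution is the count of equations over $C$, and the resulting proof.

\section{Smoothing Families}\label{s-fam}

The theorem concerns smoothing families with at most one node
\cite[Def.~3.1, Sit.~4.4]{Os}. We record that setting.

\begin{sit}\label{sit}
The base $B$ is a connected regular Noetherian scheme, and $\pi:X\to B$ is a
flat proper family of genus-$g$ curves of compact type, with disjoint
sections $P_1,\dots,P_n$ in its smooth locus. Each component of each
geometric fiber is met by some section of $\pi$ lying in the smooth locus.

In case (1), $\pi$ is smooth, and we put $\Delta=Y=Z=\emptyset$. Otherwise
the singular locus $\Delta'$ of $\pi$ is irreducible and maps isomorphically
onto a closed subscheme $\Delta\subset B$, and $\pi^{-1}\Delta$ is the union
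of two curves $Y$ and $Z$, smooth over $\Delta$, with $Y\cap Z=\Delta'$. In
case (2), $\Delta=B$. In case (3), $\Delta$ is a Cartier divisor, $X$ is
regular, and $Y,Z$ are Cartier divisors with $Y+Z=\pi^*\Delta$.
\end{sit}

Subscripts denote base change, and we write $\pi$ for any base change of
$\pi$. Since the geometric fibers are reduced and connected,
$\pi_*\sO_{X_T}=\sO_T$ for all $T\to B$. The following lemma lets us forget
which case we are in.

\begin{lem}\label{twist}
There are line bundles $\sT$ on $X$ and $\sN$ on $B$, a section $u$ of $\sT$
with zero scheme $Y$, and a section $v$ of $\sT^{-1}\otimes\pi^*\sN$ with
zero scheme $Z$. Locally on $B$, with $\sN$ trivialized, the triple
$(\sT,u,v)$ is unique up to isomorphism and multiplication of $v$ by a unit
of $B$.
\end{lem}

\begin{proof}
In cases (1) and (3), the pair $(\sT,u)$ must be $(\sO_X(Y),1)$. We may take
$\sN=\sO_B(\Delta)$ and $v=1\in H^0(\sO_X(Z))$. Two choices of $v$ differ by
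a unit of $X$, which is a unit of $B$.

In case (2), identify $\Delta'$ with $B$ and put
$\sN=\sO_Y(\Delta')|_{\Delta'}\otimes\sO_Z(\Delta')|_{\Delta'}$. Then
$\sO_Y(-\Delta')\otimes\pi^*\sN$ and $\sO_Z(\Delta')$ agree on $\Delta'$, so
they glue to a line bundle $\sT$. Take $u=(0,1)$ and $v=(1,0)$, listing the
restriction to $Y$ first. For any other choice, $u|_Z$ and $v|_Y$ have zero
scheme $\Delta'$, so they identify $\sT|_Z$ and $\sT|_Y$ with the bundles
just named. Only the gluing can differ, and it differs by a unit of $B$.
Rescaling $\sT|_Y$ removes this unit, fixes $u$, and rescales $v$.
\end{proof}

The product $uv$ is the pullback of a section $s$ of $\sN$. On a smooth
fiber, $u$ and $v$ have no zeros. On a nodal fiber $Y_b\cup Z_b$, each of
$u|_{Z_b}$ and $v|_{Y_b}$ has the node as its divisor, so $\sT$ has degree
$-1$ on $Y_b$ and $1$ on $Z_b$.

\section{The Limit Series Functor}\label{s-fun}

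Fix $r,d\geq0$ and put $k=r+1$. A {\bf ramification sequence} is a sequence
of integers $\alpha=(\alpha_0,\dots,\alpha_r)$ for which $a_j=\alpha_j+j$
satisfies $0\leq a_0<\dots<a_r\leq d$. We write $|\alpha|=\sum_j\alpha_j$.
Fix ramification sequences $\alpha^1,\dots,\alpha^n$, and set
\[
\rho=(r+1)(d-r)-rg-\sum_{m=1}^n|\alpha^m| .
\]

\begin{defn}\label{sub}
Let $L$ be a line bundle on $X_T$. A {\bf sub-bundle} of $\pi_*L$ is a
locally free subsheaf $V$ such that $V_S\to\pi_*(L_S)$ is injective for every
$S\to T$. A sub-bundle of rank $k$ has {\bf ramification at least} $\alpha$
along a section $P$ in the smooth locus if $V\to\pi_*(L|_{a_jP})$ has rank at
most $j$ for $j=0,\dots,r$. Here and below, ``rank at most $j$'' means that
all minors of size $j+1$ are zero.
\end{defn}

\begin{defn}\label{functor}
A {\bf limit series} over a $B$-scheme $T$ consists of a line bundle $L$ on
$X_T$ of degree $d$, having degrees $(d,0)$ on $(Y,Z)$ in each nodal fiber,
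and of rank-$k$ sub-bundles $V_i$ of $\pi_*L^i$ for $0\leq i\leq d$, where
$L^i=L\otimes\sT^{\otimes i}$. We require that
\begin{enumerate}
\item $u(V_i)\subset V_{i+1}$ and $v(V_{i+1})\subset V_i\otimes\sN$ for
$0\leq i<d$;
\item for each $m$, there is ramification at least $\alpha^m$ along $P_m$,
imposed on $V_d$ if $P_m$ meets $Z$ and on $V_0$ otherwise.
\end{enumerate}
The functor $\cG^r_d$ is the Zariski sheaf associated to the functor of
isomorphism classes of limit series.
\end{defn}

By Lemma \ref{twist}, the functor does not depend on the choice of
$(\sT,u,v)$. Substituting the choices made in the proof of that lemma gives
the three cases of \cite[Def.~4.5]{Os}; in case (1), condition (i) says that
all the $V_i$ are equal. (The 2004 preprint writes ``rank $r$'' in the
definition, but its proof and the formula for $\rho$ use rank $r+1$.)

\begin{defn}
A linear series $(L,V)$ with $\dim V=k$, on a smooth curve over an
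algebraically closed field, is {\bf separable} if it is unramified at some
point $p$, that is, if $V\to H^0(L|_{kp})$ is bijective. The subfunctor
$\cG^{r,\sep}_d\subset\cG^r_d$ consists of the limit series for which $V_0$
is separable on every smooth geometric fiber, and $V_0|_Y$ and $V_d|_Z$ are
separable on every nodal one.
\end{defn}

The restriction $V_0|_Y$ does have dimension $k$: a section of $L^0$ which is
zero on $Y$ has a zero on $Z$, where the degree is $0$. The same applies to
$V_d|_Z$.

\section{Representability and Dimension}\label{s-rep}

We use the standard facts on Jacobians \cite[\S8.1, \S9.2, Thm.~9.4.1]{BLR}.
For a family of genus-$g$ curves of compact type with a section, line bundles
of degree zero on every component of every fiber, taken modulo line bundles
from the base, are represented by a smooth projective scheme $\Pic^0(X/B)$ of
relative dimension $g$, and there is a universal line bundle.

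Choose sections $Q,R$ in the smooth locus of $\pi$, with $Q$ meeting $Y$ and
$R$ meeting $Z$; in case (1) they are arbitrary and may coincide. As $\Delta$
is connected, $Q$ misses $Z$ and $R$ misses $Y$. Twisting by $dQ$ identifies
$\Pic^0(X/B)$ with the scheme $J$ of line bundles having the degrees
prescribed in Definition \ref{functor}. Let $\sL$ be a universal line bundle
on $X_J$. Fix an integer $e\geq2g$, and for $0\leq i\leq d$ put
\begin{gather*}
D=eQ+eR,\qquad N=d+2e+1-g,\\
\sE_i=\pi_*\bigl(\sL^i(D)\bigr),\qquad
\sF_i=\pi_*\bigl(\sL^i(D)|_D\bigr).
\end{gather*}
Since $D$ is finite and flat over $B$, each $\sF_i$ is a vector bundle of
rank $2e$ on $J$ whose formation commutes with base change.

\begin{lem}\label{bundles}
The sheaves $\sE_i$ have the following properties.
\begin{enumerate}
\item Each is a vector bundle of rank $N$ whose formation commutes with base
change.
\item At every point of $J$, the ranks of $u:\sE_i\to\sE_{i+1}$ and
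$v:\sE_{i+1}\to\sE_i\otimes\sN$ add up to at least $N$.
\item For $T\to J$, the sub-bundles of $\pi_*(\sL^i_T)$ are exactly the
sub-bundles of $\sE_{i,T}$, in the usual sense, which map to zero in
$\sF_{i,T}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) and (ii) we work on a geometric fiber, and write $H$ for the
restriction of $\sL^i(D)$. If the fiber is smooth, then $\deg H>2g-2$, so
$h^1(H)=0$, and $u$ is an isomorphism. If the fiber is $Y\cup Z$ with node
$p$, both outer terms of
\[
0\to H|_Y(-p)\to H\to H|_Z\to0
\]
have degree greater than $2g-2$, so again $h^1(H)=0$. This gives (i). On the
nodal fiber, the kernel of $u$ consists of the sections which vanish on $Z$,
so it is $H^0(H|_Y(-p))$ and has dimension $d-i+e-g(Y)$. In the same way the
kernel of $v$ has dimension $i+1+e-g(Z)$. The sum of these is $N$, which
gives (ii).

Since $D$ is a relative Cartier divisor, the sequence
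$0\to\pi_*(\sL^i_S)\to\sE_{i,S}\to\sF_{i,S}$ is exact for every $S\to J$. So
a sub-bundle of $\pi_*(\sL^i_T)$ is a locally free subsheaf of $\sE_{i,T}$
which maps to zero in $\sF_{i,T}$ and whose inclusion stays injective under
every base change. For a map of vector bundles, the last property is
equivalent to being a locally split injection. This gives (iii).
\end{proof}

\begin{thm}[Osserman]\label{main}
In Situation \ref{sit}, the functor $\cG^r_d$ is represented by a scheme
$G^r_d$ which is projective over $B$, and whose formation commutes with base
change to any other smoothing family. If $x\in G^r_d$ is closed in its fiber
over $b\in B$, then
\[
\dim\sO_{G^r_d,x}\geq\dim\sO_{B,b}+\rho .
\]
The functor $\cG^{r,\sep}_d$ is represented by an open subscheme of $G^r_d$.
\end{thm}

\begin{proof}
We begin with the construction. Let $G$ be the product over $J$ of the
Grassmannians of rank-$k$ sub-bundles $V_i\subset\sE_i$, for $0\leq i\leq d$.
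It is smooth and projective over $B$. Define closed subschemes
\[
G\supset G'\supset G''\supset G^r_d
\]
as follows. First, $G'$ is the zero scheme of all the maps
$V_i\to\sE_{i+1}/V_{i+1}$ and $V_{i+1}\to(\sE_i/V_i)\otimes\sN$ induced by
$u$ and $v$. Next, $G''$ is the zero scheme in $G'$ of all the maps
$V_i\to\sF_i$. On $G''$ the $V_i$ are sub-bundles of $\pi_*\sL^i$, and
$G^r_d$ is defined by the minors expressing the ramification conditions.

A limit series $(L,(V_i)_i)$ over $T$ determines a morphism $T\to J$. Locally
on $T$ there is an isomorphism $L\cong\sL_T$. It is unique up to a unit of
$T$, so it carries the $V_i$ to well-defined sub-bundles of the
$\pi_*(\sL^i_T)$. Thus $\cG^r_d(T)$ is the set of morphisms $T\to J$ together
with rank-$k$ sub-bundles of the $\pi_*(\sL^i_T)$ satisfying the two
conditions of Definition \ref{functor}. By Lemma \ref{bundles}(iii), this is
$G^r_d(T)$.

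If $X_{B'}/B'$ is another smoothing family, the pullback of $(\sT,u,v)$ is a
triple as in Lemma \ref{twist} for that family. Its functor is therefore the
restriction of $\cG^r_d$ to $B'$-schemes. (If the new family is smooth, $u$
identifies all the $(L^i,V_i)$, so it does not matter on which of them
ramification is imposed.) This proves compatibility with base change.

We turn to the dimension. We may shrink $B$ around $b$, and so assume $\sN$
trivial. As $G$ is smooth over $B$ and $x$ is closed in $G_b$,
\begin{equation}\label{d0}
\dim\sO_{G,x}=\dim\sO_{B,b}+g+(d+1)k(N-k).
\end{equation}
Impose the linkage between $V_i$ and $V_{i+1}$ for $i=0,\dots,d-1$ in turn.
By Lemma \ref{bundles}(ii), Proposition \ref{link} applies at each step, so
\begin{equation}\label{d1}
\dim\sO_{G',x}\geq\dim\sO_{G,x}-dk(N-k).
\end{equation}

Next we check that $G''$ is defined in $G'$ by $2ek$ equations near $x$. On
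$G'$ we have $v^iV_i\subset V_0$ and $u^{d-i}V_i\subset V_d$. If
$b\notin\Delta$, we may assume that $v$ is invertible, and then it suffices
that $V_0$ vanish on $D$. If $b\in\Delta$, we may assume that $Q$ and $R$ are
disjoint. Since $v$ is invertible along $Q$ and $u$ is invertible along $R$,
it then suffices that $V_0$ vanish on $eQ$ and $V_d$ on $eR$. Either way
there are $2ek$ equations, and Krull's theorem gives
\begin{equation}\label{d2}
\dim\sO_{G'',x}\geq\dim\sO_{G',x}-2ek.
\end{equation}

For a section $P$ in the smooth locus, the sheaves $\pi_*(\sL^i|_{aP})$ are
vector bundles of rank $a$, with surjective restriction maps between them.
Near $x$ we may therefore write $V_i\to\pi_*(\sL^i|_{(d+1)P})$ on $G''$ as a
$(d+1)\times k$ matrix whose first $a$ rows give the restriction to $aP$.
Applying Proposition \ref{ram} once for each $P_m$, we obtain
\begin{equation}\label{d3}
\dim\sO_{G^r_d,x}\geq\dim\sO_{G'',x}-\sum_m|\alpha^m|.
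\end{equation}
The bound follows from \eqref{d0}--\eqref{d3}, because
\[
g+k(N-k-2e)=g+(r+1)(d-r-g)=(r+1)(d-r)-rg .
\]

Finally, let $U\subset X\times_BG^r_d$ be the open set where $v\neq0$. It is
smooth over $G^r_d$, and each of its fibers is either a smooth fiber of $\pi$
or a fiber of $Y$ with the node removed. The curve $X_U\to U$ has a
tautological section $\sigma$ in its smooth locus, and
$V_0\to\pi_*(\sL^0|_{k\sigma})$ is a map of rank-$k$ bundles on $U$. It is
invertible on an open subset of $U$, whose image in $G^r_d$ is open because
smooth morphisms are open. The unramified points of a linear series form an
open set, so removing the node is harmless, and this image is exactly the set
where $V_0$ (on a nodal fiber, $V_0|_Y$) is separable. Its intersection with
the open set obtained in the same way from $u$ and $V_d$ represents
$\cG^{r,\sep}_d$.
\end{proof}

\begin{rem}
Once $(\sT,u,v)$ is given, regularity plays no part in the dimension count.
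The same proof gives the bound for $G^r_d\times_BB'$ over any locally
Noetherian $B$-scheme $B'$, whether or not $X_{B'}$ is a smoothing family.
For a general treatment of dimension bounds stable under base change, see
\cite{OsRD}.
\end{rem}

\section{Comparison to Earlier Proofs}\label{s-comp}

The main difference from \cite{Os} is the proof of \eqref{d1}. There, one
introduces the exact points of the linked Grassmannian and proves them dense,
by deforming one $V_i$ and extending the deformation along the chain. One
then proves smoothness at exact points by a lifting argument, and computes
their tangent spaces. Here Lemma \ref{count} and Proposition \ref{link}
replace all of these steps. They involve only two terms of the chain, so the
axiom relating consecutive maps \cite[Def.~A.4(III)]{Os} is never needed. They
also hold on any locally Noetherian scheme, as does Proposition \ref{ram}, so
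the conditions can be imposed one after another. This removes the appeal to
subadditivity of codimension in a regular scheme, and the \'etale base change
used to move $D$ off the marked points.

Later work has mostly had other aims. Helm and Osserman \cite{HO} find an
explicit local isomorphism between a linked Grassmannian of length two and
the product of an affine space with a scheme of pairs of matrices, using
bases in six blocks adapted to the two subspaces. They deduce flatness and
the Cohen--Macaulay property, taking the dimension from \cite{Os}. For a lower
bound one needs only the number of equations, and so two blocks, chosen
without reference to the subspaces, are enough. The note \cite{OsLH} recasts
step \eqref{d2}, and also relies on the dimension of the linked Grassmannian.
He and Zhang \cite{HZ} treat more general linked Grassmannians over a discrete
valuation ring by classifying quiver subrepresentations. Murray and Osserman
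\cite{MO} use Gr\"obner degeneration to bound the codimension of linked
determinantal loci, which define a different moduli space of limit series.

These papers prove a good deal that our argument does not. We obtain no upper
bound on the dimension of a linked Grassmannian, and no description of its
components or singularities. Theorem \ref{main} requires none of this.

\appendix
\section{The Linkage and Ramification Estimates}\label{s-app}

Throughout, $S$ is a locally Noetherian scheme, and unlabeled products are
over $\bZ$. We use Krull's theorem in the following form: dividing a
Noetherian local ring by $c$ elements of its maximal ideal lowers its
dimension by at most $c$.

\begin{defn}
A {\bf model of dimension} $m$ is a scheme $\Omega$ of finite type over $\bZ$
with an open subscheme $\Omega^\circ$, smooth of relative dimension $m$ over
$\bZ$, such that $\Omega^\circ_K$ is dense in $\Omega_K$ for every field $K$.
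\end{defn}

Since $K$ ranges over all fields, density need only be checked at
$K$-rational points.

\begin{lem}\label{count}
Let $S'\subset S$ be a closed subscheme and $\Omega$ a model of dimension
$m$. Suppose that $S'$ is isomorphic over $S$ to a closed subscheme of
$S\times\Omega$ defined by $c$ equations. Then for every $x\in S'$,
\[
\dim\sO_{S',x}\geq\dim\sO_{S,x}+m-c .
\]
\end{lem}

\begin{proof}
Let $w\in S\times\Omega$ correspond to $x$, and let $K$ be the residue field
of $x$. Then $w$ is a rational, hence closed, point of the fiber $\Omega_K$.
Let $\xi$ be the generic point of a component of $\Omega_K$ through $w$. By
density $\xi\in\Omega^\circ_K$, so this component has dimension $m$, and there
is a chain of specializations of length $m$ from $\xi$ to $w$. Since
$S\times\Omega^\circ$ is flat over $S$, going-down gives a chain of length
$\dim\sO_{S,x}$ ending at $\xi$. Joining the two chains, we get
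$\dim\sO_{S\times\Omega,w}\geq\dim\sO_{S,x}+m$. Now apply Krull's theorem.
\end{proof}

\begin{prop}\label{link}
Let $u:\sE\to\sE'$ and $v:\sE'\to\sE$ be maps of rank-$N$ vector bundles on
$S$, with both composites equal to multiplication by a function $s$. Let
$V\subset\sE$ and $V'\subset\sE'$ be sub-bundles of rank $k\geq1$, and let
$S'\subset S$ be the closed subscheme on which $u(V)\subset V'$ and
$v(V')\subset V$. If $x\in S'$ and $\rk u(x)+\rk v(x)\geq N$, then
\[
\dim\sO_{S',x}\geq\dim\sO_{S,x}-k(N-k).
\]
\end{prop}

\begin{proof}
Let $C$ be the scheme of triples $(\Phi,\Psi,\tau)$, consisting of two
$k\times k$ matrices and a scalar, with $\Phi\Psi=\Psi\Phi=\tau I$. We first
show that $C$ is a model of dimension $k^2+1$. The open subscheme $C^\circ$
on which $\Phi$ is invertible is $\GL_k\times\bA^1$. A point of $C(K)$
outside $C^\circ$ has $\Phi\Psi=\Psi\Phi=0$. The changes of basis
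$(\Phi,\Psi)\mapsto(p\Phi q^{-1},q\Psi p^{-1})$ preserve $C_K$ and
$C^\circ_K$, so we may assume that $\Phi=\diag(I,0)$. This forces
$\Psi=\diag(0,\Psi')$, and a further change of basis in the last block makes
$\Psi'=\diag(I,0)$. Our point is now the value at $t=0$ of the family
\[
\Phi=\diag(I,\,t^2I,\,tI),\qquad\Psi=\diag(t^2I,\,I,\,tI),\qquad\tau=t^2,
\]
which lies in $C^\circ$ for $t\neq0$. So $C^\circ_K$ is dense.

Next we shrink $S$ around $x$ and find bases of $\sE$ and $\sE'$ in which
\begin{equation}\label{blocks}
u=\diag(I_a,\,sI_{N-a}),\qquad v=\diag(sI_a,\,I_{N-a}),
\end{equation}
where $a=\rk u(x)$. If $s(x)\neq0$, take any basis of $\sE$ and its image
under $u$. If $s(x)=0$, the rank hypothesis gives $\ker u(x)=\im v(x)$ and
$\ker v(x)=\im u(x)$. Choose local sections $y_1,\dots,y_a$ of $\sE$ and
$z_1,\dots,z_{N-a}$ of $\sE'$ such that the $u(y_i)$ give a basis of
$\im u(x)$ and the $v(z_j)$ give a basis of $\im v(x)$. Then $(y_i,v(z_j))$
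and $(u(y_i),z_j)$ are bases of $\sE$ and $\sE'$ at $x$, hence near $x$, and
they yield \eqref{blocks}.

Shrinking further, trivialize $V$ and $V'$, and write their inclusions as
$N\times k$ matrices, divided into blocks of $a$ and $N-a$ rows:
\[
M=\begin{pmatrix}M_1\\M_2\end{pmatrix},\qquad
M'=\begin{pmatrix}M'_1\\M'_2\end{pmatrix}.
\]
A morphism $T\to S$ factors through $S'$ if and only if there are $k\times k$
matrices $\Phi,\Psi$ over $T$ with $uM=M'\Phi$ and $vM'=M\Psi$. As $M$ and
$M'$ remain injective on $T$, these matrices are unique. They satisfy
$\Psi\Phi=sI$, because $M\Psi\Phi=vuM=sM$, and likewise $\Phi\Psi=sI$. Hence
$S'$ is isomorphic to the subscheme of $S\times C$ defined by $\tau=s$ and
\begin{align}
M_1&=M'_1\Phi, & M'_2&=M_2\Psi,\label{half1}\\
sM'_1&=M_1\Psi, & sM_2&=M'_2\Phi.\label{half2}
\end{align}
Given $\tau=s$, we obtain \eqref{half2} by multiplying the two equations of
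\eqref{half1} on the right by $\Psi$ and by $\Phi$ respectively. So $\tau=s$
and \eqref{half1} suffice, and these are $Nk+1$ equations. Lemma \ref{count}
with $m=k^2+1$ and $c=Nk+1$ completes the proof.
\end{proof}

The second estimate is the classical bound for a Schubert condition. We
include a proof by the same method.

\begin{prop}\label{ram}
Let $A$ be an $\ell\times k$ matrix of functions on $S$, and let
$0\leq a_0<\dots<a_{k-1}<\ell$. Let $S'\subset S$ be the closed subscheme on
which, for every $j$, the first $a_j$ rows of $A$ have rank at most $j$. Then
for every $x\in S'$,
\[
\dim\sO_{S',x}\geq\dim\sO_{S,x}-\sum_j(a_j-j).
\]
\end{prop}

\begin{proof}
Let $\Omega$ be the scheme of all $\ell\times k$ matrices satisfying these
rank conditions. Equating its universal matrix with $A$ defines $S'$ in
$S\times\Omega$ by $\ell k$ equations. By Lemma \ref{count}, it is enough to
show that $\Omega$ is a model of dimension $\ell k-\sum_j(a_j-j)$.

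Number rows and columns from $0$, and let $\Omega^\circ$ be the open
subscheme on which rows $a_0,\dots,a_{k-1}$ form an invertible matrix. Using
the action of $\GL_k$ on the right, we see that $\Omega^\circ$ is the product
of $\GL_k$ with the subscheme on which those rows form the identity. For such
a matrix, the first $a_j$ rows include the first $j$ unit vectors, so the rank
conditions say exactly that each column $j$ vanishes above row $a_j$. Of the
$a_j$ entries concerned, $j$ are already zero. So $\Omega^\circ$ is the
product of $\GL_k$ and an affine space, and has the required dimension.

For a point of $\Omega(K)$, the kernels of the first $a_j$ rows form a
decreasing sequence of subspaces of $K^k$, of dimensions at least $k-j$.
Starting with $j=k-1$, choose a basis of $K^k$ whose $j$th vector lies in the
$j$th kernel. In this basis, each column $j$ vanishes above row $a_j$. Adding
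$t$ to every entry in position $(a_j,j)$ preserves this property, so it gives
a line in $\Omega_K$ through our point. On this line the minor of rows
$a_0,\dots,a_{k-1}$ is a monic polynomial in $t$, so the generic point of the
line lies in $\Omega^\circ_K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLR}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models},
Springer-Verlag, 1990.

\bibitem{EN}
J.~A. Eagon and D.~G. Northcott, \emph{Generically acyclic complexes and
generically perfect ideals}, Proc. Roy. Soc. London Ser. A \textbf{299}
(1967), 147--172.

\bibitem{EH}
D.~Eisenbud and J.~Harris, \emph{Limit linear series: Basic theory}, Invent.
Math. \textbf{85} (1986), 337--371.

\bibitem{Go}
U.~G\"ortz, \emph{On the flatness of models of certain Shimura varieties of
PEL-type}, Math. Ann. \textbf{321} (2001), 689--727.

\bibitem{HZ}
X.~He and N.~Zhang, \emph{Degenerations of Grassmannians via lattice
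configurations}, arXiv:1910.08163.

\bibitem{HO}
D.~Helm and B.~Osserman, \emph{Flatness of the linked Grassmannian}, Proc.
Amer. Math. Soc. \textbf{136} (2008), 3383--3390.

\bibitem{MO}
J.~Murray and B.~Osserman, \emph{Linked determinantal loci and limit linear
series}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2399--2410.

\bibitem{Os}
B.~Osserman, \emph{A limit linear series moduli scheme}, Ann. Inst. Fourier
\textbf{56} (2006), 1165--1205, arXiv:math/0407496.

\bibitem{OsLH}
B.~Osserman, \emph{Linked Hom spaces}, arXiv:1008.5216.

\bibitem{OsRD}
B.~Osserman, \emph{Relative dimension of morphisms and dimension for
algebraic stacks}, arXiv:1305.6328.

\bibitem{OsNC}
B.~Osserman, \emph{Limit linear series for curves not of compact type},
arXiv:1406.6699.

\bibitem{OT}
B.~Osserman and M.~Teixidor i Bigas, \emph{Linked alternating forms and
linked symplectic Grassmannians}, arXiv:1101.0825.

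\bibitem{St}
E.~Strickland, \emph{On the conormal bundle of the determinantal variety},
J. Algebra \textbf{75} (1982), 523--537.

\end{thebibliography}
\end{document}
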